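\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}

\title{Scheduling Chains under Uncertainty\\ within a Poly(log log) Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well the expected completion time can be approximated when $t$ tasks, arranged in disjoint chains, are executed by $n$ unreliable workers. The probability of success depends arbitrarily on the worker and the task, and several workers may attempt a task at once. Since 2008 the best known ratio has been $O(\log N\log\log N)$, where $N=t+n$, although independent tasks admit the ratio $O(\log\log N)$.

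We give a randomized polynomial time policy with ratio $O((\log\log N)^5)$, an exponential improvement. For forests it yields the ratio $O(\log t\,(\log\log N)^5)$. The policy directs the workers by simulating a queueing network whose stationary state is a random forest. This completes all but a sparse set of chains. The remaining chains are gathered into small groups, and the groups are completed in parallel.
\end{abstract}

\section{Introduction}

Many large computations consist of pipelines that compete for one pool of machines. The machines differ in what they can do, and an attempt to perform a task may fail. A scheduler can guard against failure by giving a task to several machines, but these machines are then unavailable to the other pipelines. A manager who runs many projects with one staff faces the same choice.

Malewicz~\cite{Mal07} formalized this situation as a problem called ROPAS. There are $t$ tasks with precedence constraints and $n$ workers, and an attempt of worker $i$ on task $j$ succeeds with probability $p_{i,j}$. He found an optimal solution in polynomial time when both the width of the dag and the number of workers are constant, and proved NP-hardness when either one can grow. The natural next question is how well the optimum can be approximated.

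For independent tasks the ratio $O(\log\log N)$ is known, where $N=t+n$. As soon as the tasks form chains, the best known ratio is exponentially larger. The algorithms for chains borrow random delays from job shop scheduling, and they pay a logarithm for the most congested worker. Uncertainty makes this loss hard to avoid. A chain does not follow any fixed timetable, a task may need many workers at once, and the few unluckiest chains may need extra workers that cannot be reserved in advance. We show that these obstacles together cost only a power of $\log\log N$.

\subsection{Contributions}
Our main result is the following.
\begin{itemize}
\item[(i)] ROPAS on disjoint chains has a randomized polynomial time policy whose expected completion time is within a factor $O((\log\log N)^5)$ of the optimum (Theorem~\ref{t.main}). The probabilities, the lengths of the chains and the number of workers are unrestricted. On forests the factor is $O(\log t\,(\log\log N)^5)$ (Corollary~\ref{c.forest}).
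\end{itemize}
The proof has two parts.
\begin{itemize}
\item[(ii)] We construct a queueing network in which a task slows down according to how much its team of workers overlaps other teams. Its stationary law is explicit, and real workers can follow it online. This yields a procedure after which any $k$ given chains are all left over with probability exponentially small in $k$ (Theorem~\ref{t.traffic}).
\item[(iii)] We complete the chains that are left over. When the optimum is large, small clusters of chains follow a plan, and stop when a task is unusually unlucky. When the optimum is small, groups of chains follow optimal local strategies, and merge when they collide.
\end{itemize}
As in~\cite{CDFKS08}, our policy depends on the history of the execution, so it is not a regimen in the sense of~\cite{Mal07}. It is compared with the optimal regimen. We have not optimized the exponent $5$, and we do not know whether it can be lowered to $1$.

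\subsection{Related work}
Lin and Rajaraman~\cite{LR07} gave the first approximation algorithms for ROPAS, with polylogarithmic ratios for independent tasks, chains and forests. Crutchfield, Dzunic, Fineman, Karger and Scott~\cite{CDFKS08} improved the ratio to $O(\log\log\min\{t,n\})$ for independent tasks and to $O(\log N\log\log\min\{t,n\})$ for chains, with another factor $\log t$ for forests. These are the best published bounds that we know of. We use the linear relaxation of these two papers. From the second we also take the view of failures as exponential thresholds, the doubling of doses, and the separation of long and short tasks.

When every task has one qualified worker who never fails, chains form a job shop with unit operations. If no chain returns to a worker, a constant ratio follows from the work of Leighton, Maggs and Rao~\cite{LMR94}. Otherwise, even for this deterministic case, the best published ratio is $O(\log n/\log\log n)$~\cite{BKS06}; see also~\cite{SSW94,FS02}. On general dags the same deterministic case cannot be approximated within some power of $\log N$ unless NP has quasi-polynomial time algorithms~\cite{GRT26}. So the ratio that we obtain for chains is unlikely to be possible for all dags.

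Our network belongs to the class of balanced networks of Kelly and Whittle~\cite{Kel79,Whi86}; see~\cite{Wal14} for their use in the control of queues. We choose a particular balance function, and use the network to obtain a worst-case guarantee. We also use the cup emptying argument of Dietz and Sleator~\cite{DS87}, the shattering method of Beck~\cite{Bec91}, and the theorem of Park and Pham~\cite{PP24}. The conditioning in Lemma~\ref{l.budget} is modeled on proofs of parallel repetition~\cite{Raz98}, and the tree bound in Lemma~\ref{l.groups} on cluster expansions~\cite{KP86}.

\subsection{Paper organization}
Section~\ref{s.def} states the problem and collects four tools. Section~\ref{s.alg} gives the algorithm that completes almost all chains. Section~\ref{s.rest} completes the remaining chains and proves the main theorem.

\section{Model and background}
\label{s.def}

Execution proceeds in {\em rounds}. A task is {\em eligible} if it has not been executed and all its predecessors have. In a round, every worker idles or attempts one eligible task. An attempt of worker $i$ on task $j$ succeeds with probability $p_{i,j}$, independently of all other attempts. A task is executed when some attempt on it succeeds.

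A {\em regimen} chooses the assignment of workers as a function of the set of executed tasks. A {\em policy} may also use the history and private coins. Since this is a finite Markov decision process, an optimal regimen is also an optimal policy. We denote its expected completion time by $B$.

\medskip\noindent
{\bf ROPAS on chains}\\
{\it Instance:} $t$ tasks partitioned into chains, $n$ workers, and probabilities $p_{i,j}$ such that every task $j$ has a worker $i$ with $p_{i,j}>0$.\\
{\it Objective:} Find a policy that minimizes the expected completion time.
\medskip

A policy runs in {\em polynomial time} if it chooses each assignment in expected polynomial time. We treat real arithmetic and the sampling of real numbers as exact. Throughout the paper
$$N=t+n,\qquad b=\ln N,\qquad \lambda=\lceil 12\ln b\rceil,\qquad \varepsilon=b^{-12}.$$
By adding useless workers we may assume that $N$ exceeds any given constant. An event is {\em likely} if its probability is $1-o(1)$ as $N$ grows.

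A policy can imitate an attempt on an executed task by tossing a private coin. It can therefore start a procedure on a fresh copy of the instance at any time, and whatever is executed in the copy is executed in reality. We may also assume that the outcome of every single attempt is observed, because it can be sampled given the outcome for the task.

The {\em mass} of an attempt is $\ell_{i,j}=-\ln(1-p_{i,j})\ge p_{i,j}$. Attempts of total mass $\mu$ all fail with probability $e^{-\mu}$. Equivalently, every task $j$ has a hidden {\em threshold} $r_j$, the thresholds are independent and exponential with mean $1$, and $j$ is executed when the mass it has received reaches $r_j$~\cite{CDFKS08}.

Our first tool is a standard rounding argument (cf.~\cite{ST93,CDFKS08}).

\begin{lemma}
\label{l.round}
Let $a_{i,j}\in[0,1]$ and $x_{i,j}\ge0$ satisfy $\sum_i a_{i,j}x_{i,j}\ge1$ for every $j$. In polynomial time we can find integers $0\le X_{i,j}\le\lceil 2x_{i,j}\rceil$ such that $\sum_i a_{i,j}X_{i,j}\ge1$ for every $j$ and $\sum_jX_{i,j}\le\lceil2\sum_jx_{i,j}\rceil$ for every $i$.
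\end{lemma}

\begin{proof}
For each $j$, order the workers by decreasing $a_{i,j}$. Require that every entry of $X$, every prefix sum in these orders, and every worker's total lie between the floor and the ceiling of the same quantity for $2x$. The constrained sets form two laminar families, so the system is totally unimodular and has an integral solution. Every prefix sum loses less than $1$. Summation by parts gives $\sum_i a_{i,j}X_{i,j}\ge 2\sum_i a_{i,j}x_{i,j}-1\ge1$.
\end{proof}

Since $B$ can be exponentially large, we group rounds into {\em ticks} of $u$ rounds, where $u$ is chosen below. A worker who attempts a task for one tick gives it mass at least $\bar p_{i,j}=\min\{1,up_{i,j}\}$. A {\em step} for task $j$ is a nonempty {\em team} of workers with $p_{i,j}>0$, and its mass is the sum of their values $\bar p_{i,j}$. A {\em block} is a sequence of steps for one task, and its mass is the sum of their masses.

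\begin{lemma}
\label{l.blocks}
In polynomial time we can find integers $u\ge1$ and $L\le3N^2$ with $uL\le6B$, and a block of mass at least $1$ for every task, such that each chain has at most $L$ steps and each worker belongs to at most $L$ steps. If $u>1$, then $L\ge N^2$.
\end{lemma}

\begin{proof}
Minimize $z$ subject to
$$\sum_i p_{i,j}x_{i,j}\ge1,\qquad 0\le x_{i,j}\le\delta_j,\qquad \delta_j\ge1,\qquad \sum_jx_{i,j}\le z,\qquad \sum_{j\in c}\delta_j\le z,$$
for all tasks $j$, workers $i$ and chains $c$. In the optimal regimen, let $x_{i,j}$ be the expected number of attempts of $i$ on $j$, and let $\delta_j$ be the expected number of rounds in which $j$ is eligible. These values are feasible with $z=B$, so the minimum is at most $B$.

Round an optimal solution by Lemma~\ref{l.round} with $a=p$, setting $X_{i,j}=0$ when $p_{i,j}=0$. Then $X_{i,j}\le3\delta_j$ and $\sum_jX_{i,j}\le3z$. Let $u=\max\{1,\lfloor3z/N^2\rfloor\}$. The $k$-th team of task $j$ consists of the workers with $\lceil X_{i,j}/u\rceil\ge k$, for as long as this set is nonempty. The block has mass $\sum_i\bar p_{i,j}\lceil X_{i,j}/u\rceil\ge1$. Take $L=\lfloor 3z\rfloor$ if $u=1$, and $L=\lfloor3z/u\rfloor+t$ otherwise.
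\end{proof}

A random set $R$ is {\em $\rho$-sparse} if $\Pr[G\subseteq R]\le\rho^{|G|}$ for every set $G$. Such sets obey a Chernoff bound.

\begin{lemma}
\label{l.sparse}
If $R$ is $\rho$-sparse and $a_c\in[0,\eta]$, then $\sum_{c\in R}a_c\le2\rho\sum_ca_c+3\eta b$ with probability at least $1-N^{-3}$.
\end{lemma}

\begin{proof}
We have $e^{a_c/\eta}\le1+2a_c/\eta$. Expanding the product gives
$$\E\prod_{c\in R}(1+2a_c/\eta)\le\prod_c(1+2\rho a_c/\eta)\le\exp\Big(2\rho\sum_ca_c/\eta\Big).$$
Now apply Markov's inequality.
\end{proof}

The last tool is the Kahn--Kalai conjecture, proved by Park and Pham, in the following form.

\begin{theorem}[\cite{PP24}]
\label{t.kk}
There is an absolute constant $K_0$ with the following property. Let $\cal F$ be a family of sets of tasks that is closed under supersets. Suppose that the set containing each task independently with probability $\rho$ belongs to $\cal F$ with probability less than $1/2$. Then there is a family $\cal G$ such that every member of $\cal F$ contains a member of $\cal G$, and $\sum_{I\in\cal G}(\rho/(K_0b))^{|I|}\le1/2$.
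\end{theorem}

\section{Scheduling algorithm for almost all chains}
\label{s.alg}

This section gives a procedure that advances many chains at once and fails only on a sparse set of them. We shall apply it both to whole chains and to parts of chains, so we define its input with some generality.

A {\em full route} is a sequence of blocks of mass at least $1/2$, one for each of some consecutive tasks of a chain. It is {\em completed} when these tasks have been executed. A {\em partial route} is a single block of any mass. It is completed when its task has been executed or has received half of the mass of the block during the procedure.

A set of routes has {\em load} $W$ if the routes lie on distinct chains, the first task of each is eligible or executed, each route has at most $W$ steps, and each worker belongs to at most $W$ steps in total. Fix such a set, with $1\le W\le N^3$.

The {\em share} $\pi_{\sigma,i}$ of worker $i$ in step $\sigma$ is the fraction of the mass of $\sigma$ that is due to $i$. Define the interference of two steps by
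$$\omega(\sigma,\sigma')=\sum_i\min\{\pi_{\sigma,i},\pi_{\sigma',i}\}.$$
Then $\sum_{\sigma'}\omega(\sigma,\sigma')\le\sum_i\pi_{\sigma,i}W=W$. We increase the diagonal entries $\omega(\sigma,\sigma)$ so that each of these sums equals $W$.

We now describe a network that runs in continuous time in the memory of the scheduler. Let $\tau=1/(4W)$, $\gamma=\tau e^{-1/4}$ and $K=\lceil6\ln(10W)\rceil$. {\em Customers} arrive at each route in a Poisson process of rate $\gamma/5$. A customer visits the steps of a block in order, and then tosses a coin that shows heads with probability $1/5$. On tails it repeats the block. On heads it proceeds to the next block, or leaves if there is none.

A visit consists of $K$ phases, each of which needs an independent exponential amount of {\em work} with mean $1/K$. A {\em station} is a pair of a step and a phase. The state $x$ lists the number $x_s$ of customers at each station $s$.

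It remains to say how fast the customers work. Let $\sigma_a$ be the step of customer $a$. Let $\Phi(x)$ be the sum, over all rooted spanning forests on the customers present, of the product of $\omega(\sigma_a,\sigma_{a'})$ over the edges $\{a,a'\}$. By the matrix-forest theorem~\cite{CS97}, $\Phi(x)$ is the determinant of the identity plus a weighted Laplacian, so it is easy to compute. Customer $a$ works at speed
\begin{equation}
\label{eq.speed}
v_a=\frac{\Phi(x-a)}{\Phi(x)}\le\frac1{1+\sum_{a'\ne a}\omega(\sigma_a,\sigma_{a'})}~,
\end{equation}
where $x-a$ is the state without $a$. The inequality holds because $a$ can be added to any forest on the other customers, either as an isolated root or as a leaf below any $a'$.

We draw the initial state from the following random forest. Each step $\sigma$ receives a Poisson number of roots with mean $\tau$. Each node at $\sigma$ has a Poisson number of children at $\sigma'$ with mean $\tau\omega(\sigma,\sigma')$. A node has $1/4$ children in expectation, so the forest is finite. Every node becomes a customer in a uniformly random phase. Let $\nu$ be the law of the resulting state.

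\begin{lemma}
\label{l.stationary}
The law $\nu$ is stationary for the network.
\end{lemma}

\begin{proof}
Multiplying the Poisson probabilities and summing over forests gives
$$\nu(x)=\nu(0)\,(\gamma/K)^{|x|}\,\Phi(x)\big/\prod_s x_s!~,$$
where $|x|$ is the number of customers. Let $x+s$ be the state $x$ with one more customer at station $s$. The probability flux out of $x+s$ that is due to customers leaving $s$ equals
$$\nu(x+s)\,(x_s+1)\,K\,\Phi(x)/\Phi(x+s)=\gamma\,\nu(x).$$

The flux into $x+s$ that is due to customers entering $s$ is also $\gamma\nu(x)$. If $s$ is not the first station of a block, it all comes from the preceding station. Otherwise $\frac45\gamma\nu(x)$ comes from the last station of the same block, and $\frac15\gamma\nu(x)$ from the preceding block or from outside. Finally, for each route, the flux out of $x$ due to arrivals and the flux into $x$ due to departures are both $\frac15\gamma\nu(x)$.

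Thus the balance equations hold. The process does not explode, because all speeds are at most $1$ and customers are created only by the Poisson arrivals.
\end{proof}

The forest also shows that no part of the network holds many customers.

\begin{lemma}
\label{l.tail}
For a set $\Gamma$ of steps, let $V_\Gamma$ be the number of customers at these steps. Under $\nu$ we have $\E\exp(V_\Gamma/4)\le\exp(\tau|\Gamma|)$.
\end{lemma}

\begin{proof}
Let $1+\psi(\sigma)$ be the expectation of $\exp(V_\Gamma/4)$ for a single tree rooted at $\sigma$. Then
$$1+\psi(\sigma)=\exp\Big(\tfrac14\mathbf 1[\sigma\in\Gamma]+\tau\sum_{\sigma'}\omega(\sigma,\sigma')\psi(\sigma')\Big).$$
Induction on the depth of the tree shows that the exponent is at most $1/2$ and that $\psi\le1$. Use $e^z-1\le2z$ for $0\le z\le1/2$, and sum over $\sigma$. Since $\omega$ is symmetric, we get $\sum\psi\le|\Gamma|/2+\frac12\sum\psi$, and so $\sum\psi\le|\Gamma|$. The expectation for the whole forest is $\exp(\tau\sum\psi)$.
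\end{proof}

Next we make the workers follow the network. If worker $i$ is in the team of customer $a$, let $\rank_i(a)$ be the number of customers $a'$ present, including $a$, with $\pi_{\sigma_{a'},i}\ge\pi_{\sigma_a,i}$. By~(\ref{eq.speed}),
\begin{equation}
\label{eq.rank}
\sum_i\pi_{\sigma_a,i}\,\rank_i(a)\le1+\sum_{a'\ne a}\omega(\sigma_a,\sigma_{a'})\le1/v_a~.
\end{equation}

Worker $i$ keeps a {\em credit} for every visit in progress that has $i$ in its team and has not yet been served by $i$. The credit starts at $0$ and grows at rate $1/\rank_i(a)$. Let $S=\lceil100b\rceil$, let $H_k$ be the $k$-th harmonic number, and let $\delta=1/(9H_S(H_S+1))$. At every multiple of $\delta$ in the time of the network we spend one real tick, in which every worker {\em serves} its visit of largest credit. The run becomes {\em crowded} when some worker is in the teams of more than $S$ customers.

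\begin{lemma}
\label{l.serve}
Consider a visit that starts after time $0$, needs at least $1/2$ work, and ends before the run becomes crowded. The workers who serve it have total share more than $1/2$.
\end{lemma}

\begin{proof}
We first bound the credits, following~\cite{DS87}. Between two ticks, the credits of a worker grow by at most $f=\delta H_S$ in total. We claim that after each tick, for every $k\le S$, the mean of the $k$ largest credits (padded with zeros) is at most $f(1+H_S-H_k)$.

The proof is by induction on the ticks. For $k<S$, this mean is at most the mean of the $k+1$ largest credits just before the tick, which is at most $f(1+H_S-H_{k+1})+f/(k+1)$. For $k=S$, the tick removes at least a $1/S$ fraction of the total, and leaves at most $(Sf+f)(1-1/S)\le Sf$. This proves the claim. Hence no credit ever exceeds $f(H_S+1)=1/9$.

Let $U$ be the set of team members who do not serve the visit, and suppose that their total share is at least $1/2$. By~(\ref{eq.rank}) and the Cauchy--Schwarz inequality, $\sum_{i\in U}\pi_{\sigma_a,i}/\rank_i(a)\ge v_a/4$ throughout the visit. The integral of the right side over the visit is at least $1/8$. The integral of the left side is a weighted sum of credits, so it is at most $1/9$. This is a contradiction.
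\end{proof}

We can now connect the coins of the network with the outcomes of real attempts, which gives the main result of this section.

\begin{theorem}
\label{t.traffic}
Let $1\le M\le N$. Given routes of load $W\le N^3$, a polynomial time procedure spends $O(MW\lambda^2)$ ticks and outputs an $e^{-M}$-sparse set $F$ of routes. With probability at least $1-N^{-2}$, it completes every route outside $F$.
\end{theorem}

\begin{proof}
Run the network until time $Z=600MW$. This takes $Z/\delta=O(MW\lambda^2)$ ticks. The work of a visit is sampled when the visit starts. A customer is {\em real} as long as it arrived after time $0$ and each of its visits so far needs at least $1/2$ work. To serve a real customer, a worker attempts its task for the tick, imitating the attempts if the task is already executed. To serve any other customer, the worker idles.

Suppose that a real customer on a full route reaches the end of a block. By Lemma~\ref{l.serve}, the attempts made for it in this pass through the block have mass at least $1/4$. So the probability $\varrho$ that one of them succeeds is at least $1-e^{-1/4}>1/5$. If one succeeded, we declare heads with probability $1/(5\varrho)$, and otherwise we declare tails. All other coins are private. If the run becomes crowded, we stop making attempts and use only private coins.

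The outcomes of attempts influence the network only through these coins, and each coin shows heads with probability $1/5$ given the past of the network. So the network has exactly the law described above. A real customer passes a block of a full route only if the task has been executed. By induction, the task of a real customer is always eligible or executed.

Let $F$ be the set of routes from which no real customer has left by time $Z$. If the run is not crowded, then every route outside $F$ is completed.

We next bound the probability of crowding. By Lemma~\ref{l.tail}, under $\nu$ a given worker is in the teams of at least $S$ customers with probability at most $e^{1/4}N^{-25}$. By the flux computed in Lemma~\ref{l.stationary}, the expected number of entries into a given station that find $S$ such customers is $\gamma Z$ times this probability. There are at most $KNW$ stations and $N$ workers. So crowding has probability less than $N^{-2}$.

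It remains to show that $F$ is sparse. A visit needs less than $1/2$ work with probability at most $e^{-K/6}\le1/(10W)$, and a customer makes at most $5W$ visits in expectation. So every arriving customer stays real for its whole life with probability at least $1/2$, independently of the others.

Fix a set $G$ of routes, and let $\Gamma$ be the set of their steps. The number $A$ of such customers that arrive at $G$ by time $Z$ is Poisson with mean at least $\gamma Z|G|/10$. If $G\subseteq F$, all of them are present at time $Z$, and so $V_\Gamma\ge A$ at that time. By stationarity, Lemma~\ref{l.tail} and the Cauchy--Schwarz inequality,
$$\Pr[G\subseteq F]\le\E\, e^{(V_\Gamma-A)/8}\le\big(\E\, e^{V_\Gamma/4}\cdot\E\, e^{-A/4}\big)^{1/2}\le\exp\Big(\frac{|G|}2\Big(\frac14-\frac Z{240W}\Big)\Big)\le e^{-M|G|}.\qedhere$$
\end{proof}

\section{Scheduling the remaining chains}
\label{s.rest}

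We give two policies, one for long computations and one for short ones. They have the same {\em first stage}. It applies Theorem~\ref{t.traffic} with $M=\lambda$ and $W=L$ to the whole chains, using the blocks of Lemma~\ref{l.blocks}. This takes $O(\lambda^3B)$ rounds and outputs an $\varepsilon$-sparse set $R$ of chains. It is likely that all other chains have been executed.

The chains of $R$ could be completed by taking $M$ of order $\log N$, but this is the factor that we want to avoid. We use instead the fact that most chains of $R$ hardly interfere with each other.

\subsection{Long computations can be completed in clusters}

The first policy works on a fresh copy of the chains of $R$. Replace $L$ by $\max\{L,\lceil b^3\rceil\}$, so that $uL=O(B+b^3)$. Put $h=\lceil L/b\rceil$ and $g=\lceil L/b^3\rceil$.

A {\em use} of worker $i$ is a step whose team contains $i$. Among the uses of $i$ by a chain $c$, the $g$ uses in which $i$ has the largest share are {\em light} (all of them, if there are fewer). The other uses are {\em heavy}. Let $\theta_{c,i}$ be the largest share of $i$ in a heavy use by $c$, or $0$ if there is none.

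The shares in the steps of $c$ sum to at most $L$, so $\sum_i\theta_{c,i}\le L/g\le b^3$. Also, at most $L/g\le b^3$ chains have heavy uses of a given worker. Hence the {\em overlaps}
$$o(c,c')=\sum_i\min\{\theta_{c,i},\theta_{c',i}\}$$
satisfy $\sum_{c'}o(c,c')\le b^6$ for every $c$. Call two distinct chains {\em adjacent} if their overlap is at least $b^{-3}$. This graph has maximum degree at most $b^9$. The {\em clusters} are the components of the subgraph induced by $R$.

\begin{lemma}
\label{l.cluster}
It is likely that:
\begin{itemize}
\item[(a)] every cluster has at most $b$ chains;
\item[(b)] every worker has at most $h$ light uses by the chains of $R$;
\item[(c)] the overlaps of any chain of $R$ with the chains in other clusters sum to at most $1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $N(eb^9)^k$ connected sets of $k$ chains, and each is contained in $R$ with probability at most $\varepsilon^k$. Taking $k=\lceil b\rceil$ proves (a). The other two claims follow from Lemma~\ref{l.sparse} and a union bound. For (b), the lemma gives the bound $2\varepsilon L+3gb\le h$. For (c), applied to the overlaps with nonadjacent chains, it gives $2\varepsilon b^6+3b^{-2}\le1/4$.
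\end{proof}

If the conclusion of the lemma fails, the policy stops. Otherwise we cut the chains into {\em segments} of at most $h$ steps. A task is {\em long} if its block has more than $h$ steps, so a chain has at most $b$ long tasks. Every maximal run of other tasks is cut greedily into segments of whole blocks. The block of a long task is cut into as few pieces as possible, and this sequence of pieces is repeated $4\lambda$ times. A chain then has at most $D=\lceil20\lambda b\rceil$ segments.

\begin{lemma}
\label{l.plan}
In expected polynomial time we can remove workers from teams, and place the segments of each cluster in $2D$ slots, with the following properties. The segments of a chain occupy consecutive slots in their order. Every step keeps at least half of its mass. If one slot is chosen arbitrarily for each cluster, then every worker belongs to at most $(\lambda+1)h$ steps in the chosen slots.
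\end{lemma}

\begin{proof}
Let worker $i$ be {\em owned} by the cluster of a chain $c\in R$ with the largest $\theta_{c,i}$. Remove $i$ from its heavy uses in all other clusters. A step of a chain $c'$ that loses $i$ in this way loses a share of at most $\theta_{c',i}=\min\{\theta_{c',i},\theta_{c,i}\}$. By (c), every step loses a total share of at most $1/4$.

Now fix a cluster. Give each of its chains an independent uniform delay in $\{1,\ldots,D\}$, as in~\cite{LMR94,SSW94}, and put the $k$-th segment in the slot whose number is $k$ plus the delay. The number of heavy uses of an owned worker in a given slot is a sum of independent terms in $[0,h]$, with mean at most $4\lambda L/D\le h$. It exceeds $\lambda h$ with probability at most $(e/\lambda)^\lambda\le\varepsilon$.

Call the worker {\em overloaded} if this happens in some slot. The sum of $\theta_{c,i}$ over the chains $c$ of the cluster and its overloaded workers $i$ has expectation at most $b\cdot b^3\cdot2D\varepsilon\le1/8$. Redraw the delays until this sum is at most $1/4$, and remove the overloaded workers from their heavy uses. Every step loses a further share of at most $1/4$.

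A worker now has heavy uses in one cluster only, and at most $\lambda h$ of them in any slot. By (b), it has at most $h$ light uses in the chosen slots.
\end{proof}

The policy proceeds in {\em epochs}. Each cluster has a current slot, initially the first one, and is either {\em active} or {\em paused}. An epoch starts by applying Theorem~\ref{t.traffic}, with $W=(\lambda+1)h$ and $M=\lambda$, to the segments in the current slots of the active clusters. Pieces of long tasks are partial routes, and the other segments are full routes.

If no segment of an active cluster is in $F$, the cluster moves to its next slot. A long task that is still unexecuted when its last piece has been passed is {\em overdue}. A cluster is paused for as long as it has an overdue task. Each of the $4\lambda$ repetitions gives a long task mass at least $1/4$, so an overdue task has threshold $r_j>\lambda$.

The second half of an epoch helps the paused clusters. Each of them selects one overdue task and gives it a {\em dose} of mass $m/(4b)$. Here $m$, the {\em level} of the cluster, is the least number in $\{1,2,4,\ldots\}$ that exceeds the sum of the earlier doses of the cluster that did not execute their task.

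The levels are served one after another, using all workers. Let $f_m(J)$ be the least number of rounds in which a fixed assignment can give mass $m/(4b)$ to every task of a set $J$, ignoring precedence. We solve the linear relaxation of this problem with coefficients $\min\{1,4b\ell_{i,j}/m\}$ and apply Lemma~\ref{l.round}. This serves the set $J$ selected at level $m$ in at most $2f_m(J)$ rounds.

The selected sets depend on the execution in a complicated way. The next lemma bounds all of them at once.

\begin{lemma}
\label{l.rescue}
It is likely that all levels are at most $12b$, that every cluster is paused in $O(\lambda b)$ epochs, and that every set $J$ selected at a level $m$ satisfies $f_m(J)\le12B/b+3b$.
\end{lemma}

\begin{proof}
Condition on the clusters and their slots. For a cluster $P$ let $\xi_P=\sum_j(r_j-\lambda)^+$, where the sum is over its at most $b^2$ long tasks. These variables are independent, and the unsuccessful doses of $P$ sum to at most $\xi_P$. Since $\E\,e^{(r_j-\lambda)^+/2}=1+e^{-\lambda}$, we have
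\begin{equation}
\label{eq.excess}
\E\big[e^{\xi_P/2}\,\mathbf 1[\xi_P>0]\big]\le4b^2e^{-\lambda}\le4b^{-10}.
\end{equation}

Hence it is likely that $\xi_P\le6b$ for all $P$, and then all levels are at most $12b$. It is also likely that no cluster has more than $b$ long tasks with $r_j>\lambda$, because for one cluster this has probability at most $(b^2e^{-\lambda})^b$. In that case a cluster has at most $b$ successful doses. It has at most $4b+1$ unsuccessful doses at each of its $O(\lambda)$ levels. This bounds the number of paused epochs.

For the last claim, fix $m$ and let ${\cal F}=\{J:f_m(J)>12B/b+3b\}$. Consider an independent execution of the optimal regimen on the whole instance. With probability at least $3/4$ it ends within $4B$ rounds. It gives mass at least $m/4$ to every task whose threshold is at least $m/4$. Keep each such task independently with probability $1/b$. The set $J$ of kept tasks contains every task independently with probability $\rho=e^{-m/4}/b$.

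If worker $i$ attempted $j\in J$ in $k$ rounds, assign it to $j$ for $\lceil k/b\rceil$ rounds. Every task of $J$ then receives mass at least $m/(4b)$. A worker is busy for at most $4B/b$ rounds plus the number of kept tasks that it attempted. By Lemma~\ref{l.sparse}, this number is likely to be at most $8B/b+3b$ for all workers. Thus $\Pr[J\in{\cal F}]<1/2$. Let $\cal G$ be the family given by Theorem~\ref{t.kk}. It depends only on the instance and on $m$, and it does not contain the empty set.

A cluster that is paused at level $m$ has $\xi_P>0$ and $\xi_P\ge(m-1)/2$. By~(\ref{eq.excess}), this has probability at most $6b^{-10}e^{-m/4}$. If a selected set belongs to $\cal F$, then it contains some $I\in\cal G$, and the tasks of $I$ lie in distinct clusters that are paused at level $m$. The probability that this ever happens is at most
$$\sum_{I\in\cal G}\big(6b^{-10}e^{-m/4}\big)^{|I|}=\sum_{I\in\cal G}\big(6K_0b^{-8}\big)^{|I|}\Big(\frac{\rho}{K_0b}\Big)^{|I|}=O(b^{-8}).$$
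A union bound over the $O(\lambda)$ levels completes the proof.
\end{proof}

\begin{proposition}
\label{p.long}
The first policy is likely to execute all tasks within $O(\lambda^5(B+b^3))$ rounds.
\end{proposition}

\begin{proof}
Given the past, an active cluster moves to its next slot with probability at least $1-be^{-\lambda}\ge1/2$. By a Chernoff bound it needs more than $8D$ active epochs with probability at most $e^{-D/2}\le N^{-2}$. Together with Lemma~\ref{l.rescue}, this makes it likely that all clusters finish in $O(\lambda b)$ epochs. It is also likely that all these applications of Theorem~\ref{t.traffic} complete their routes outside $F$. By induction over the epochs, each segment then starts with an eligible or executed task, and at the end all tasks are executed.

The first half of an epoch takes $O(\lambda^4uh)$ rounds, and the second half takes $O(\lambda(B/b+b))$ rounds. Since $uh=O((B+b^3)/b)$, the bound follows.
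\end{proof}

\subsection{Short computations can be completed by merging}

When $B\le b^3$, we cannot afford to treat the overdue tasks of a cluster one at a time. On the other hand, every chain now has at most $b^3$ tasks. So a group of $q=\lceil2b/\ln b\rceil$ chains has only polynomially many states, and we can optimize over them, as the dynamic program of~\cite{Mal07} does for constant width. The difficulty is to keep different groups from wanting the same workers.

Fix a horizon $T\le8b^3$. For a set $P$ of at most $q$ chains, consider the following {\em game}, which starts at the first tasks of these chains and has $T$ moves. In a move, the player chooses a dose $\mu_j$ for the current task $j$ of each unfinished chain. A dose is $0$ or a power of two in $[N^{-4},8b]$.

For every task with a positive dose, the player also chooses {\em requests} $x_{i,j}\ge0$ such that
$$\sum_ia_{i,j}x_{i,j}=1,\quad\text{where } a_{i,j}=\min\{1,\ell_{i,j}/\mu_j\},\qquad\text{and}\qquad\sum_jx_{i,j}\le2\ \text{ for every } i.$$
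Each task $j$ is then done independently with probability $1-e^{-\mu_j}$. The player loses if a task remains after $T$ moves.

Given numbers $y_{i,c}\ge0$, let $\beta_P(y)$ be the least probability of losing over all strategies whose expected total request to each worker $i$ for each chain $c$ is at most $y_{i,c}$. This is the value of a linear program. For every move, state and vector of doses, the program has one variable for the probability of this triple, and one variable for this probability times each request. Its constraints are the conservation of probability, the conditions above, and the bounds $y$. Every strategy gives a solution, and every solution gives a strategy.

There are at most $(b^3+1)^q$ states and $(O(b))^q$ vectors of doses, so the program has polynomial size. The function $\beta_P$ is convex and nonincreasing. We now show that one vector $y$ is good for all sets $P$ at once.

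\begin{lemma}
\label{l.budget}
If $T\ge4B$, then there are $y_{i,c}\ge0$ and $\varphi_c\ge0$ such that $\sum_cy_{i,c}\le4T$ for every $i$, $\sum_c\varphi_c\le5$, and $\beta_P(y)\le\sum_{c\in P}\varphi_c$ for every $P$.
\end{lemma}

\begin{proof}
Run the optimal regimen for $T$ rounds, with the following change. When it gives a task mass $\mu$ in a round, let the task be executed with probability $1-e^{-\mu'}$, where $\mu'=0$ if $\mu<N^{-4}$ and $\mu'=\min\{\mu,4b\}$ otherwise. This changes the law of the run by at most $TtN^{-4}\le1/4$ in total variation. So the event that all tasks are executed has probability at least $1/2$.

View the run as a sequence of coin tosses, one for every round and chain, and let $Q$ be its law conditioned on this event. For each toss, consider the relative entropy of its law under $Q$, given the earlier tosses, with respect to its original law. Let $\kappa_c$ be the expectation under $Q$ of the sum of these quantities over the tosses of chain $c$. By the chain rule, $\sum_c\kappa_c\le\ln2$. Put $\varphi_c=7\kappa_c$. Let $y_{i,c}$ be $4$ times the expected number of rounds, under $Q$, in which worker $i$ works on chain $c$. These numbers satisfy the first two conditions.

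Given $P$, the player simulates the run. Tosses of chains outside $P$ are sampled from their conditional laws under $Q$. Tosses of chains in $P$ have their original laws, and they are obtained from the game as follows. If $\mu'>0$, the player rounds $\mu'$ up to a power of two and uses it as the dose. A request of $2$ from each worker that the regimen assigned is enough for this dose, and the player scales these requests down to obtain equality. It ignores a success with the probability needed to obtain the original law, and uses a private coin if the task is already done in the game.

Let $Q_P$ be the law of the simulated run. By the chain rule, the relative entropy of $Q$ with respect to $Q_P$ is $\sum_{c\in P}\kappa_c$. The player gives up, and makes no further requests, as soon as the history has a probability under $Q$ that is less than half of its probability under $Q_P$. Its expected requests are therefore at most $y$. If it never gives up, then the whole run has positive probability under $Q$, and so the player wins.

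Let $\alpha$ and $\alpha'$ be the probabilities of giving up under $Q$ and $Q_P$. Then $\alpha\le\alpha'/2$, and the data processing inequality gives
$$\sum_{c\in P}\kappa_c\ge\alpha\ln\frac{\alpha}{\alpha'}+\alpha'-\alpha\ge\frac{1-\ln2}2\,\alpha'\ge\frac{\alpha'}7~.\qedhere$$
\end{proof}

We describe the second policy for a given $T$ and a given $y$ with $\sum_cy_{i,c}\le5T$ for all $i$, and explain later how they are found. After the first stage, the policy works in {\em passes}. In pass $0$, every chain of $R$ is a {\em group} by itself. In a pass, every group $P$ plays its game from the start, with a fixed strategy that attains $\beta_P(y)$. The groups make their moves simultaneously.

In a move, worker $i$ {\em grants} the request $x_{i,j}$ if the requests $x_{i,j'}$ of other groups with $a_{i,j'}\ge a_{i,j}$ sum to at most $1$. By considering the granted request with the smallest coefficient, we see that a worker grants at most $3$ in total. A task with a positive dose is {\em starved} if the sum of $a_{i,j}x_{i,j}$ over its granted requests is less than $1/2$.

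Apply Lemma~\ref{l.round} to twice the granted requests of the other tasks. In $12$ rounds it gives each of them mass at least $\mu_j$. By ignoring some successes, we declare each of them done with probability exactly $1-e^{-\mu_j}$. A group that has had a starved task continues to play and to make requests, but it uses private coins in place of attempts. Thus the plays of different groups are independent. If a group wins without ever being starved, then its chains have been executed.

For two groups $P$ and $P'$, let $w(P,P')$ be the sum of $x_{i,j}x_{i,j'}\min\{a_{i,j},a_{i,j'}\}$ over all moves, workers $i$, and tasks $j$ of $P$ and $j'$ of $P'$. At the end of the pass, {\em link} each pair of groups independently with probability $\min\{1,6b\,w(P,P')\}$. A starved group $P$ has $\sum_{P'}w(P,P')\ge1/2$, so it has no link with probability at most $N^{-3}$.

Every connected component of two or more linked groups is merged into one group for the next pass. The groups without links {\em retire}. If a group has more than $q$ chains, the policy stops. Otherwise, when no groups are left, the policy repeats the first stage on the chains of those retired groups that lost their last game.

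Groups in pass $k$ have at least $2^k$ chains, so there are at most $1+\log_2q$ passes. The next lemma shows that the groups run out before they become too large.

\begin{lemma}
\label{l.groups}
It is likely that no group has more than $q$ chains.
\end{lemma}

\begin{proof}
For the analysis, let larger groups stay in the process and make no requests. Define $z_0(P)=\varepsilon$ if $|P|=1$ and $z_0(P)=0$ otherwise. Define $z_{k+1}(P)$ as the sum, over all partitions of $P$ into sets $P_1,\ldots,P_s$ with $s\ge2$, of $\prod_az_k(P_a)$ times the probability that independent plays of these sets are connected by their links.

Any given disjoint sets are all groups in pass $k$ with probability at most the product of their values $z_k$. For $k=0$ this is the sparsity of $R$. It follows for larger $k$ by induction, because disjoint collections of groups have independent plays and links. We claim that, for every chain $c$,
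\begin{equation}
\label{eq.polymer}
\sum_{P\ni c}z_k(P)\,(b^3/2^k)^{|P|}\le\varepsilon b^3.
\end{equation}
This is clear for $k=0$. Assume it for $k$, and let $\zeta=b^3/2^{k+1}$.

We bound the probability of being connected by a sum over spanning trees, rooted at the part that contains $c$. Give an edge of such a tree the weight $6b\,w$, and give a node $P'$ other than the root the weight $z_k(P')\zeta^{|P'|}$. We show by induction on the depth that, for any play of a set $P$, the trees rooted at $P$ have expected total weight at most $2^{|P|}$.

Let $\psi_i$ be the sum of $a_{i,j}x_{i,j}$ over all moves and tasks in the play of $P$, so that $\sum_i\psi_i\le T|P|$. The value $w(P,P')$ is at most the sum over $i$ of $\psi_i$ times the total request of $P'$ to $i$. Its expectation over the play of $P'$ is therefore at most $\sum_i\psi_i\sum_{c'\in P'}y_{i,c'}$. Dropping the condition that the nodes be disjoint, and summing over the possible sets of children of $P$, we bound the expected total weight by
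$$\exp\Big(6b\sum_i\psi_i\sum_{c'}y_{i,c'}\sum_{P'\ni c'}z_k(P')(2\zeta)^{|P'|}\Big)\le\exp\big(30\,\varepsilon b^4T^2|P|\big)\le2^{|P|}.$$
Hence $\sum_{P\ni c}z_{k+1}(P)\zeta^{|P|}\le\sum_{P\ni c}z_k(P)(2\zeta)^{|P|}$, which proves~(\ref{eq.polymer}) for $k+1$.

For $k\le1+\log_2q$ we have $b^3/2^k\ge b$. By~(\ref{eq.polymer}), pass $k$ has a group of more than $q$ chains with probability at most $Nb^{-q}\le1/N$.
\end{proof}

It remains to find $T$ and $y$. There are too many sets $P$ to list, so we use the ellipsoid method in the ``round or cut'' manner~\cite{GLS88,CFLP00}.

\begin{proposition}
\label{p.short}
If $B\le b^3$, then a polynomial time policy executes all tasks within $O(\lambda^3B)$ rounds with probability at least $0.9$.
\end{proposition}

\begin{proof}
If some chain has more than $b^3$ tasks, the policy does nothing. Otherwise it tries $T=1,2,4,\ldots$ up to $8b^3$. Let $\cal K$ be the convex set of nonnegative pairs $(y,\varphi)$ such that
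$$\sum_cy_{i,c}\le5T\ \text{ for all } i,\qquad\sum_c\varphi_c\le6,\qquad\beta_P(y)\le\sum_{c\in P}\varphi_c\ \text{ for all } |P|\le q.$$
A set $P$ for which the last inequality fails is {\em violated}.

Run the ellipsoid method on $\cal K$. Given a nonnegative point that satisfies the first two conditions, simulate the first stage and the passes $\lceil b^2\rceil$ times, using private coins only. If a violated set appears as a group, the dual of its linear program gives a hyperplane that separates the point from $\cal K$. Otherwise we {\em accept} the point.

If $T\ge4B$, then by Lemma~\ref{l.budget} the set $\cal K$ contains a cube of side $1/N$. So some point is accepted after polynomially many cuts. We abandon any $T$ that needs more cuts than this, and use the first point accepted. Its horizon satisfies $T<8B$.

Suppose that, for some point, a run meets a violated group with probability more than $1/100$. This point is accepted with probability at most $e^{-b^2/100}$, which is smaller than any inverse polynomial. It is therefore likely that we accept no such point.

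Now run the policy with the accepted $T$ and $y$. It is likely that no group exceeds $q$ chains and that no starved group retires. The groups of a pass are disjoint, so the expected number of groups in a pass that are not violated and lose their game is at most $\sum_c\varphi_c\le6$. By Markov's inequality, it is likely that such groups contain at most $b^2$ chains over all passes. If no violated group occurs, the final repetition of the first stage thus has at most $b^2$ chains. It executes all of them except with probability $\varepsilon b^2+N^{-2}$.

The total probability of failure is at most $1/100+o(1)$. The passes take $O(\lambda T)$ rounds, and the two runs of the first stage take $O(\lambda^3B)$ rounds.
\end{proof}

\subsection{Scheduling chains is approximable within a poly(log log) factor}

The two policies together cover all values of $B$.

\begin{theorem}
\label{t.main}
ROPAS on chains has a randomized polynomial time policy whose expected completion time is $O((\log\log N)^5)$ times the optimum.
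\end{theorem}

\begin{proof}
For $k=1,2,\ldots$, run each of the two policies on a fresh copy of the instance for $2^k$ rounds, until all tasks have been executed. If $B>b^3$ we apply Proposition~\ref{p.long}, and otherwise Proposition~\ref{p.short}. In either case there is $k_0$ with $2^{k_0}=O(\lambda^5B)$ such that every iteration $k\ge k_0$ executes all tasks with probability at least $0.9$, independently of the earlier ones. The expected completion time is at most
$$\sum_{k<k_0}2^{k+1}+\sum_{k\ge k_0}2^{k+1}\,10^{-(k-k_0)}=O(\lambda^5B).\qedhere$$
\end{proof}

As in~\cite{LR07,CDFKS08}, the result extends to dags whose underlying undirected graph is a forest.

\begin{corollary}
\label{c.forest}
ROPAS on forests has a randomized polynomial time policy whose expected completion time is $O(\log t\,(\log\log N)^5)$ times the optimum.
\end{corollary}

\begin{proof}
Kumar, Marathe, Parthasarathy and Srinivasan~\cite{KMPS09} show how to partition such a dag, in polynomial time, into a sequence of $O(\log t)$ sets with two properties. Each set induces disjoint chains, and every arc between two sets leads from the earlier set to the later one. The optimum for each set is at most $B$, because the optimal regimen can be run with the attempts on all other tasks imitated. Apply Theorem~\ref{t.main} to the sets in order.
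\end{proof}

\end{document}
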